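\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cnt}{\mathsf{count}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Match}{\mathsf{MATCH}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Clustering with a Linear Number of Subset Queries in Two Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset query to a hidden $k$-clustering of $n$ points returns the number of clusters that meet the queried set. Recovering the clustering takes $\Theta(n)$ queries, but the known linear algorithm uses $O(\log n)$ rounds of adaptivity, and the best bound for two rounds is $O(n\log k)$. Black, Lee, Mazumdar and Saha asked whether $O(n)$ queries suffice in two rounds, or even in $o(\log n)$ rounds. They also asked whether deterministic non-adaptive algorithms need a super-linear number of queries.

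We answer both questions positively. Our main result is a polynomial-time randomized algorithm that recovers any clustering in \emph{two rounds}, never errs, and makes $O(n)$ queries in expectation and with high probability. Both resources are optimal: a one-round algorithm that never errs needs $(1-o(1))\,n\ln n$ queries, even for $k=3$. Without randomness, we obtain $O(n)$ queries in three rounds and $O(n\log^3 n)$ queries in one round. Finally, when queries have size at most $s\le n^{1-\eps}$, we show that the deterministic non-adaptive query complexity is $\Theta(n^2/s)$, polynomially more than the randomized one.
\end{abstract}

\tableofcontents

\section{Introduction}

In interactive clustering, an algorithm learns a hidden partition of a set $U$ of $n$ points by putting questions to an oracle, such as a group of crowd workers. The number of questions measures the cost of doing so, and the number of batches in which they are asked measures the delay. The most studied question is whether two points lie in the same cluster \cite{RS07,AKB16,MS17}. With at most $k$ clusters, $\Theta(nk)$ such pair queries are necessary and sufficient, and the trade-off between pair queries and rounds has been worked out in detail \cite{BMS25,CDS26}.

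We study the \emph{subset queries} of Black, Lee, Mazumdar and Saha \cite{BLMS24}, which Chakrabarty and Liao \cite{CL24} call rank queries. A \emph{$k$-clustering} is a partition of $U$ into at most $k$ clusters. On a query $S\subseteq U$, the oracle returns $\cnt(S)$, the number of clusters that meet $S$. An $r$-round algorithm submits $r$ batches of queries, and each batch may depend only on the answers to earlier batches. A one-round algorithm is called \emph{non-adaptive}.

Every algorithm needs $\Omega(n)$ queries, since there are $2^{n-1}$ clusterings already for $k=2$, where each answer is one bit. The deterministic algorithm of \cite{CL24} matches this bound with $O(\log n)$ rounds. For few rounds, \cite{BLMS24} gave a randomized non-adaptive algorithm with $O(n\log k\,(\log k+\log\log n)^2)$ queries and a deterministic two-round algorithm with $O(n\log k)$ queries. For clusters of roughly equal size they reached $O(n\log\log k)$ in two rounds. The later works \cite{BMS25,CDS26} treat queries of bounded size, and their bounds for subset queries hold up to polylogarithmic factors.

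This leaves open how much adaptivity the optimal number of queries requires. In \cite[Section 1.3]{BLMS24} it is asked whether $O(n)$ queries are possible in two rounds, or at least in $o(\log n)$ rounds, and the two-round question is noted to be open even for balanced clusters. It is also asked there whether a super-linear lower bound holds for deterministic non-adaptive algorithms.

\subsection{Results}

Table~\ref{tab:results} compares our bounds with earlier ones. Logarithms are base $2$ unless written $\ln$.

\paragraph{Two rounds of adaptivity.} Our main result attains the information-theoretic bound in two rounds. It needs no assumption on the number or the sizes of the clusters.

\begin{theorem}[Theorem~\ref{thm:main}, informal]\label{thm:main-inf}
There is a polynomial-time randomized $2$-round algorithm that always outputs the correct clustering and makes $O(n)$ subset queries, both in expectation and with high probability.
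\end{theorem}

\paragraph{Deterministic non-adaptive algorithms.} Among algorithms that are always correct, the second round cannot be removed. The price of removing it is only polylogarithmic, however, even without randomness.

\begin{theorem}[Theorems~\ref{thm:na} and~\ref{thm:lb}, informal]\label{thm:na-inf}
There is a deterministic non-adaptive algorithm that recovers any clustering with $O(n\log^3 n)$ subset queries. Every non-adaptive algorithm that is always correct on $3$-clusterings makes at least $(1-o(1))\,n\ln n$ queries.
\end{theorem}

To our knowledge, no deterministic non-adaptive algorithm with $o(n^2)$ queries was known, even for $k=3$.

\paragraph{Bounding the query size.} When queries must be small, our bounds match up to a constant factor.

\begin{theorem}[Theorems~\ref{thm:bounded} and~\ref{thm:lb}, informal]\label{thm:bounded-inf}
Fix $\eps>0$. For all $k\ge3$ and $2\le s\le n^{1-\eps}$, the deterministic non-adaptive complexity of $k$-clustering with queries of size at most $s$ is $\Theta(n^2/s)$.
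\end{theorem}

Randomized non-adaptive algorithms need only $\widetilde O(n^2/s^2)$ queries for $s\le\sqrt n$ \cite{BMS25}. So at $s=\sqrt n$, randomness reduces the complexity from $\Theta(n^{3/2})$ to $\widetilde O(n)$.

\paragraph{Deterministic algorithms with few rounds.} One extra round replaces the randomness in Theorem~\ref{thm:main-inf}.

\begin{theorem}[Theorems~\ref{thm:det2} and~\ref{thm:det3}, informal]\label{thm:det-inf}
There is a deterministic $3$-round algorithm making $O(n)$ subset queries, and a deterministic $2$-round algorithm making $O(n\log\log k)$ subset queries.
\end{theorem}

Both two-round algorithms are explicit. The one-round and three-round algorithms use fixed families of sets, independent of the hidden clustering, whose existence we prove by the probabilistic method. Given these families, they run in polynomial time.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
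\hline
\textbf{Setting} & \textbf{Earlier \cite{BLMS24}} & \textbf{This paper}\\ \hline
2 rounds, randomized & $O(n\log k)$ & $\Theta(n)$\\
2 rounds, deterministic & $O(n\log k)$ & $O(n\log\log k)$\\
3 rounds, deterministic & $O(n\log k)$ & $\Theta(n)$\\ \hline
1 round, deterministic & $\Omega(n)$, \ $O(n^2)$ & $\Omega(n\log n)$, \ $O(n\log^3 n)$\\
1 round, deterministic, size $s\le n^{1-\eps}$ & $\Omega(n+n^2/s^2)$, \ $O(n^2)$ & $\Theta(n^2/s)$\\ \hline
\end{tabular}
\caption{Number of subset queries needed to recover a $k$-clustering, for $k\ge3$.}
\label{tab:results}
\end{table}

\paragraph{Organization.} Section~\ref{sec:tech} gives an overview of the proofs, and Section~\ref{sec:open} lists what remains open. Theorem~\ref{thm:main-inf} is proved in Section~\ref{sec:two}, Theorems~\ref{thm:na-inf} and~\ref{thm:bounded-inf} in Section~\ref{sec:na}, and Theorem~\ref{thm:det-inf} in Section~\ref{sec:det}.

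\subsection{Ideas and Techniques}\label{sec:tech}

\paragraph{Tools from earlier work.} A set is \emph{independent} if its points lie in distinct clusters. Between two independent sets, the same-cluster pairs form a matching, and subset queries count its edges. By coin weighing \cite{Lin65,CM66,GK00}, such a matching can be learned non-adaptively with $O(1)$ queries per point, provided the sizes of the two sets are polynomially related. Both \cite{CL24} and \cite{BLMS24} use this. The algorithm of \cite{CL24} merges independent sets of similar size again and again. Each merge needs the outcome of earlier ones, which accounts for its many rounds.

\paragraph{Warm up.} Cut $U$ into nested blocks of sizes $m_0<m_1<\cdots$, where $m_{j+1}\approx m_j^{1.05}$. Suppose that for each block we know a \emph{basis}, meaning one point from each cluster that meets the block. For a point $x$, consider the highest level $j$ at which $x$ is in the basis of its block. There $x$ belongs to a known independent set, and it has a partner in the basis of the parent block. So each point takes part in just one matching problem as a point looking for its partner, and all these problems can be solved in one round with $O(n)$ queries in total. Querying all prefixes of a block finds a basis \cite{CL24,BLMS24}. This costs $n$ queries per level and already gives $O(n\log\log n)$ queries in two rounds.

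\subsubsection{Finding a Near-Basis with Few Queries}

To reach $O(n)$ we spend only $O(m/\log m)$ queries on a block of size $m$, so that the costs of the levels form a convergent series. We split the block into a sequence of short pieces and ask, for each piece $X$, which of its points belong to clusters missed by the union $P$ of the earlier pieces. If these points lie in distinct clusters, then $\cnt(P\cup S)-\cnt(P)$ is a \emph{linear} function of $S\subseteq X$, and coin weighing finds them with a logarithmic saving. A few more queries certify linearity.

Linearity fails only if some cluster has two points in the first piece that it meets. Under a random order this is rare, whatever the cluster sizes are: a small cluster is unlikely to collide, and there are few large clusters. We keep all points of the failed pieces and call the result a \emph{near-basis}. The second round can afford to treat these few points separately.

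For the deterministic algorithm, an initial round estimates the number of collisions for each member of a small family of orders, and picks the best. More pieces then fail, and we need Theorem~\ref{thm:na-inf} to handle them.

\subsubsection{Linking Clusters Without Randomness}

Suppose we know the clusterings of two halves of a set and want to link them. Give each point a polylogarithmic number of random group tests on the other half. An adversary who sees the tests can defeat those of any one point. But a cluster with $c$ points has $c$ independent collections of tests, and there are only $n^{O(c)}$ ways to choose it together with two candidate partners of size at most $c$. So if the larger of two clusters does the testing, a union bound covers all clusterings at once.

\subsubsection{Hiding a Point with Linear Algebra}

If every query that contains $x$ meets both or neither of two clusters, then $x$ can move between them unnoticed. We obtain such clusters as the positive and negative parts of a solution to a linear system, as in Lindstr\"om's theorem on equal unions \cite{Lin72}. Only the small queries need an equation, since random signs take care of the large ones. It follows that the $i$-th smallest query containing $x$ has size at most $i+O(\log n)$, and a harmonic sum gives the bound $n\ln n$.

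\subsection{Open Questions and Discussion}\label{sec:open}

For algorithms that never err, $O(n)$ queries require exactly two rounds. Our lower bounds do not apply to one-round algorithms that may err, and we do not treat those here. For deterministic algorithms we leave two gaps.

\begin{question}
Does a deterministic algorithm with $O(n)$ queries need two rounds or three?
\end{question}

\begin{question}
Where between $n\log n$ and $n\log^3 n$ is the deterministic non-adaptive query complexity?
\end{question}

\section{Clustering with Two Rounds of Subset Queries}\label{sec:two}

\subsection{Notation and Subroutines}

Let $\cl(S)$ be the union of the clusters that meet $S$. A set $R\subseteq Y$ \emph{spans} $Y$ if $Y\subseteq\cl(R)$, and it is a \emph{basis} of $Y$ if it is also independent. Querying all prefixes of $Y$ finds a basis in one round with $|Y|$ queries: keep the points at which the count increases.

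\begin{definition}
A \emph{near-basis} of $Y$ is a pair $(N,D)$ of disjoint subsets of $Y$ such that $N$ is independent and $N\cup D$ spans $Y$.
\end{definition}

A basis is a near-basis with $D=\emptyset$. Let $\rho(X\mid P)$ be the number of clusters that miss $P$ and have at least two points in $X$. The following lemma, proved in Appendix~\ref{sec:app}, collects the subroutines we use.

\begin{lemma}\label{lem:prim}
There are deterministic non-adaptive polynomial-time procedures for the following tasks, where $X$, $I$ and $R$ are nonempty.
\begin{enumerate}
\item[(a)] Given $X$ and $P$, use $O(\log 2|X|)$ queries to compute a number $\beta(X\mid P)$ with
\[\rho(X\mid P)\le\beta(X\mid P)\le\ceil{\log|X|}\,\rho(X\mid P).\]
\item[(b)] Given $X$ and $P$, make $O(|X|/\log 2|X|)$ queries whose answers determine $X\setminus\cl(P)$ whenever $\rho(X\mid P)=0$.
\item[(c)] $\Match(I,R)$: given independent sets $I$ and $R$, use $O(|I|\log(2|R|)/\log 2|I|)$ queries to find all pairs in $I\times R$ that lie in a common cluster.
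\end{enumerate}
\end{lemma}

If $I$ or $R$ is empty, $\Match(I,R)$ does nothing.

\paragraph{Blocks.} Let $k$ with $2\le k\le n$ be a known upper bound on the number of clusters. One may always take $k=n$. Set $a_0=0$, $a_{j+1}=a_j+\floor{a_j/20}+1$ and $m_j=2^{a_j}$. Then $m_j$ divides $m_{j+1}$, and $a_j\ge(21/20)^{j-1}$ for $j\ge1$. In particular,
\begin{equation}\label{eq:levels}
m_j^{21/20}<m_{j+1}\le 2m_j^{21/20}
\qquad\text{and}\qquad
\sum_{j\ge0}\frac1{\log 2m_j}=O(1).
\end{equation}
Let $J$ be the least index with $m_J\ge k$, and fix an order on $U$. For $j<J$, the \emph{blocks of level $j$} are the consecutive intervals of length $m_j$, of which the last may be shorter. There are at most $2n/m_j$ of them. The only block of level $J$ is $U$. Blocks of different levels count as different objects, and we write $m_Y=m_j$ when $Y$ has level $j$.

Each block of level $j<J$ is a \emph{child} of the block of level $j+1$ that contains it. If $j+1<J$, a block of level $j+1$ has at most $2m_j^{1/20}$ children. By \eqref{eq:levels}, for any function $f(m)=O(m/\log 2m)$,
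\begin{equation}\label{eq:sum}
\sum_{Y\text{ of level}<J}f(m_Y)=O(n).
\end{equation}

\subsection{An $O(n)$ Algorithm}

\begin{theorem}\label{thm:main}
There is a polynomial-time randomized $2$-round algorithm that outputs the correct clustering on every input and in every run. For an absolute constant $K$ and every clustering of $n$ points, it makes at most $Kn$ subset queries in expectation, and at most $Kn$ subset queries with probability at least $1-e^{-\sqrt n/2}$.
\end{theorem}

An algorithm that stops rather than exceed $Kn$ queries therefore makes $O(n)$ queries in the worst case and fails with probability at most $e^{-\sqrt n/2}$.

\paragraph{High-level algorithm description.} The first round computes a near-basis of every block by Algorithm~\ref{alg:near}, and the second round links the levels by Algorithm~\ref{alg:link}.

Algorithm~\ref{alg:near} is given a function $h\colon Y\to\{0,\dots,L-1\}$, whose preimages we call \emph{buckets}. A cluster $C$ is \emph{tied} under $h$ if the minimum of $h$ on $C\cap Y$ is attained at least twice. Let $\tau(h)$ be the number of tied clusters.

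\begin{algorithm}[t]
\caption{Finding a Near-Basis in One Round}\label{alg:near}
\textbf{Input:} a set $Y$ with $|Y|\le m$, and $h\colon Y\to\{0,\dots,L-1\}$\;
\emph{(Query Selection Phase)}\\
Let $w=\ceil{m^{1/10}}$. Cut each bucket into as few \emph{pieces} of size at most $w$ as possible\;
List the pieces as $X_1,X_2,\dots$ in nondecreasing order of $h$, and let $P_i=\bigcup_{i'<i}X_{i'}$\;
For every $i$, make the queries of Lemma~\ref{lem:prim}(a) and (b) for $(X_i,P_i)$\;
\emph{(Reconstruction Phase)}\\
Call $X_i$ \emph{clean} if $\beta(X_i\mid P_i)=0$, and \emph{dirty} otherwise\;
Let $N$ be the union of the sets $X_i\setminus\cl(P_i)$ over the clean pieces\;
Let $D$ be the union of the dirty pieces, and \textbf{output} $(N,D)$\;
\end{algorithm}

Algorithm~\ref{alg:link} is given a near-basis $(N_Y,D_Y)$ of every block $Y$, with $D_U=\emptyset$. The \emph{height} of a point $x$ is the largest $j$ such that $x\in N_Y\cup D_Y$ for the block $Y\ni x$ of level $j$. It exists because the blocks of level $0$ are singletons. For a block $Z$ of level $j<J$, let $I_Z$ be the set of points of $N_Z$ of height exactly $j$. For a block $Y$ of level between $1$ and $J-1$, let $D_Y^+$ be the union of $D_Y$ and the sets $D_Z$ of its children $Z$. The algorithm also calls a deterministic non-adaptive procedure $\mathcal A$ that learns the clustering of any $d$ points with at most $\varphi(d)$ queries.

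\begin{algorithm}[t]
\caption{Linking the Levels in One Round}\label{alg:link}
\textbf{Input:} a near-basis $(N_Y,D_Y)$ of every block $Y$, with $D_U=\emptyset$\;
\emph{(Query Selection Phase)}\\
\For{every block $Y$ of level at least $1$ and every child $Z$ of $Y$}{
(i) Run $\Match(I_Z,N_Y)$\;
(ii) Run $\Match(\{y\},I_Z)$ for each $y\in D_Y$\;
(iii) Run $\Match(\{x\},N_Y)$ for each $x\in D_Z$\;
}
(iv) Run $\mathcal A$ on $D_Y^+$ for every block $Y$ of level between $1$ and $J-1$\;
\emph{(Reconstruction Phase)}\\
\textbf{Output} the connected components of the graph on $U$ formed by all same-cluster pairs found\;
\end{algorithm}

\paragraph{Analysis.} The proof rests on three lemmas. We derive the theorem from them and then prove them.

\begin{lemma}\label{lem:near}
If $L=O(m^{9/10})$, Algorithm~\ref{alg:near} makes $O(m/\log 2m)$ non-adaptive queries and outputs a near-basis $(N,D)$ of $Y$ with $|D|\le w\,\tau(h)$.
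\end{lemma}

\begin{lemma}\label{lem:ties}
If $L=\ceil{m/w}$ and the values of $h$ are independent and uniform, then $\E[\tau(h)^2]\le 2w^2$.
\end{lemma}

\begin{lemma}\label{lem:link}
Algorithm~\ref{alg:link} outputs the correct clustering. It uses one round, and its number of queries is at most
\[
O\Big(n+\sum_{Y\text{ of level}<J}m_Y^{1/20}\log(2m_Y)\,|D_Y|\Big)+\sum_{Y\text{ of level }1,\dots,J-1}\varphi\big(|D_Y^+|\big).
\]
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}:} Take $k=n$. In the first round, find a basis by prefix queries for $U$ and for every block $Y$ with $m_Y>n^{1/10}$. On every other block $Y$, run Algorithm~\ref{alg:near} with $m=m_Y$ and a fresh random function $h$ as in Lemma~\ref{lem:ties}. In the second round, run Algorithm~\ref{alg:link}, where $\mathcal A$ queries all pairs, so that $\varphi(d)=d^2$. By Lemmas~\ref{lem:near} and~\ref{lem:link}, the output is correct for every outcome of the random choices. All steps take polynomial time.

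\paragraph{Query complexity:} By \eqref{eq:levels}, only $O(1)$ levels have $n^{1/10}<m_j<n$, so the prefix queries number $O(n)$. The calls to Algorithm~\ref{alg:near} cost $O(n)$ by Lemma~\ref{lem:near} and \eqref{eq:sum}.

For a block $Y$ of level $j+1<J$, the Cauchy--Schwarz inequality gives
\[
|D_Y^+|^2\le 3m_j^{1/20}\Big(|D_Y|^2+\sum_{Z\text{ child of }Y}|D_Z|^2\Big).
\]
Also $|D_Y|\le|D_Y|^2$ and $m^{1/20}\log 2m=O(m^{1/10})$. By Lemma~\ref{lem:link}, the second round therefore makes $O(n+W)$ queries, where
\[
W=\sum_{Y\text{ of level}<J}W_Y,\qquad W_Y=m_Y^{1/10}|D_Y|^2 .
\]
Lemmas~\ref{lem:near} and~\ref{lem:ties} give $\E|D_Y|^2\le 2\ceil{m_Y^{1/10}}^4$. Hence $\E W_Y=O(m_Y^{1/2})$, and $\E W=O(n)$ by \eqref{eq:sum}.

For a fixed clustering the variables $W_Y$ are independent, and there are at most $\sum_j 2n/m_j\le4n$ of them. Each lies in $[0,n^{0.21}]$, because $D_Y=\emptyset$ unless $m_Y\le n^{1/10}$. Hoeffding's inequality gives
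\[
\Pr[W>\E W+n]\le\exp\Big(-\frac{2n^2}{4n\cdot n^{0.42}}\Big)\le e^{-\sqrt n/2}. \tag*{\qed}
\]

\begin{proof}[Proof of Lemma~\ref{lem:near}]
There are at most $L+m/w=O(m/w)$ pieces, and each costs $O(w/\log 2w)$ queries. Since $\log 2w\ge\frac1{10}\log 2m$, the total is $O(m/\log 2m)$. All queries are determined by $h$.

By Lemma~\ref{lem:prim}(a), $X_i$ is clean exactly when $\rho(X_i\mid P_i)=0$. In that case Lemma~\ref{lem:prim}(b) recovers $X_i\setminus\cl(P_i)$, and this set is independent. Two points of $N$ from different pieces also lie in different clusters, since the earlier one is in the set $P_i$ of the later one. So $N$ is independent.

Let $C$ be a cluster that meets $Y$, and let $X_i$ be the first piece that it meets. Then $C\cap X_i$ is contained in $N$ if $X_i$ is clean, and in $D$ otherwise. So $N\cup D$ spans $Y$.

If $X_i$ is dirty, some cluster has $X_i$ as its first piece and has two points in it. The pieces are sorted by $h$ and each lies in one bucket, so this cluster is tied. A cluster has only one first piece. Hence at most $\tau(h)$ pieces are dirty.
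\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
We use the argument of the isolation lemma \cite{MVV87}. If $C$ is tied, then for some $x\in C\cap Y$ the value $h(x)$ equals the minimum of $h$ on $(C\cap Y)\setminus\{x\}$. For each $x$ this has probability at most $1/L$. So $C$ is tied with probability at most $|C\cap Y|/L$, and $\E\tau(h)\le m/L\le w$. The clusters are disjoint, so $\tau(h)$ is a sum of independent indicators. Its variance is then at most its mean, which gives $\E[\tau(h)^2]\le w+w^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
The near-bases determine all queries, and both arguments of every call to $\Match$ are independent sets.

\smallskip\noindent\emph{Correctness.} Let $x$ have height $j<J$. Let $Z\ni x$ be its block of level $j$ and let $Y$ be the parent of $Z$. Then $x\in I_Z\cup D_Z$. Since $N_Y\cup D_Y$ spans $Y$, it contains a point $y$ of the cluster of $x$, and $y$ has height at least $j+1$. The pair $(x,y)$ lies in $I_Z\times N_Y$, $I_Z\times D_Y$, $D_Z\times N_Y$ or $D_Z\times D_Y$, and it is found in step (i), (ii), (iii) or (iv) respectively. In the last case $Y$ has level less than $J$, because $D_U=\emptyset$.

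So every point is joined by a path to a point of height $J$. The points of height $J$ form the basis $N_U$, which has exactly one point in each cluster. Every edge stays inside a cluster, so the components are the clusters.

\smallskip\noindent\emph{Number of queries.} Let $Z$ have level $j$ and parent $Y$. Then $|N_Y|\le m_{j+1}$. This holds for $Y=U$ too, since $|N_U|\le k\le m_J$. By \eqref{eq:levels}, $\log 2|N_Y|=O(\log 2m_j)$.

If $|I_Z|\ge\sqrt{m_j}$, step (i) costs $O(|I_Z|)$ by Lemma~\ref{lem:prim}(c). Otherwise it costs $O(\sqrt{m_j}\log 2m_j)$. (A similar case distinction appears in \cite{CL24}.) Each point has one height, so the sets $I_Z$ are pairwise disjoint across all levels. Together with \eqref{eq:sum}, this bounds the total cost of step (i) by $O(n)$.

Step (ii) is empty for $Y=U$. Any other $Y$ has at most $2m_Y^{1/20}$ children, and so contributes $O(m_Y^{1/20}\log(2m_Y)|D_Y|)$ queries. Step (iii) costs $O(\log(2m_Z)|D_Z|)$ for each $Z$. Step (iv) gives the last sum in the statement.
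\end{proof}

\section{Deterministic Non-adaptive Clustering}\label{sec:na}

Throughout this section $n\ge2$.

\subsection{An $O(n\log^3 n)$ Algorithm}

\begin{theorem}\label{thm:na}
For every $n$ there is a family of $O(n\log^3 n)$ subset queries whose answers determine every clustering of $n$ points. The clustering can be computed from the queries and their answers in polynomial time.
\end{theorem}

\paragraph{Algorithm.} Split $U$ recursively into two nearly equal halves. This gives a binary tree of depth $\ceil{\log n}$ with fewer than $2n$ ordered pairs $(Y,Y')$ of siblings. A \emph{test} for $(Y,Y')$ is a pair $(y,T)$ with $y\in Y$ and $T\subseteq Y'$. It is \emph{positive} if $T$ meets the cluster of $y$. As observed in \cite{BLMS24}, this happens exactly when $\cnt(T\cup\{y\})=\cnt(T)$, so a test costs two queries.

Call $(A,B)$ \emph{admissible} if $A,B\subseteq Y'$ are disjoint, $A\ne\emptyset$ and $|B|\le|A|$. A test $(y,T)$ \emph{separates} $(A,B)$ if $T$ meets $A$ and misses $B$.

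\begin{definition}
A family of tests is \emph{separating} if the following holds for every ordered pair $(Y,Y')$ of siblings. For every admissible $(A,B)$ and every $C\subseteq Y$ with $|C|\ge|A|$, some test $(y,T)$ for $(Y,Y')$ with $y\in C$ separates $(A,B)$.
\end{definition}

The algorithm performs all tests of a fixed separating family and reconstructs the clustering from the leaves of the tree upwards.

\paragraph{Analysis.} We need that separating families can be decoded, and that random families are separating.

\begin{lemma}\label{lem:decode}
The outcomes of a separating family determine the clustering, in time polynomial in $n$ and the size of the family.
\end{lemma}

\begin{lemma}\label{lem:union}
Suppose that for each ordered pair $(Y,Y')$ of siblings, each $y\in Y$ independently draws a random collection of tests $(y,T)$. Suppose that for each fixed admissible $(A,B)$, the collection of $y$ fails to separate $(A,B)$ with probability at most $(n+1)^{-6}$. Then the resulting family is separating with probability at least $1-4/(n+1)^2>1/2$.
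\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:na}:} We use the usual random tests of group testing \cite{DH00}. For each $(Y,Y')$, each $y\in Y$ and each $i\in\{0,\dots,\ceil{\log n}\}$, draw $r=\ceil{60\ln(n+1)}$ independent \emph{tests of scale $i$}. In such a test, $T$ contains each point of $Y'$ independently with probability $p=2^{-i-1}$.

Fix an admissible $(A,B)$ and let $i=\ceil{\log|A|}$, so that $1/4<p|A|\le1/2$. A test of scale $i$ separates $(A,B)$ with probability at least
\[
(1-e^{-p|A|})(1-p|B|)\ge(1-e^{-1/4})/2>1/10 .
\]
So all $r$ tests of $y$ at this scale fail with probability at most $e^{-r/10}\le(n+1)^{-6}$. By Lemma~\ref{lem:union}, some outcome is a separating family. Each point lies in $Y$ for at most $\ceil{\log n}$ pairs $(Y,Y')$, so the family has $O(n\log^3 n)$ tests. Lemma~\ref{lem:decode} completes the proof. \qed

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
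Suppose we know the clusterings restricted to two siblings $Y$ and $Y'$. Let $C$ be a part of the first and $C'$ a part of the second, and assume by symmetry that $|C'|\le|C|$. We claim that $C$ and $C'$ lie in one cluster if and only if, among the tests $(y,T)$ for $(Y,Y')$ with $y\in C$, the positive ones are exactly those in which $T$ meets $C'$. Checking this for all $C$ and $C'$ gives the clustering of $Y\cup Y'$, and the lemma follows by induction.

The condition clearly holds if $C$ and $C'$ lie in one cluster. Suppose they do not. Let $C''$ be the intersection of $Y'$ with the cluster containing $C$. It is disjoint from $C'$ and may be empty.

If $|C''|\le|C'|$, some test with $y\in C$ separates $(C',C'')$. This test is negative although $T$ meets $C'$. If $|C''|>|C'|$, choose $A\subseteq C''$ with $|A|=|C'|$. Some test with $y\in C$ separates $(A,C')$, and it is positive although $T$ misses $C'$. In both cases the condition fails.
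\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Fix $(Y,Y')$ and $c\ge1$. There are at most $(n+1)^{3c}$ triples $(A,B,C)$ with $|B|\le|A|\le|C|=c$. For each one with $(A,B)$ admissible, all $c$ points of $C$ fail to separate $(A,B)$ with probability at most $(n+1)^{-6c}$. The total failure probability is at most $2n\sum_{c\ge1}(n+1)^{-3c}\le4/(n+1)^2$.
\end{proof}

\subsection{An $O(n^2/s)$ Algorithm with Queries of Size at Most $s$}

\begin{theorem}\label{thm:bounded}
Fix $\eps>0$. For $2\le s\le n^{1-\eps}$ there is a family of $O_\eps(n^2/s)$ subset queries, each of size at most $s$, whose answers determine every clustering of $n$ points in polynomial time.
\end{theorem}

\begin{proof}
Let $\lambda=n/s\ge n^\eps$. For each $(Y,Y')$, each $y\in Y$ draws two kinds of tests.
\begin{enumerate}
\item It draws $r$ tests of scale $i$ as above, but only for those $i$ with $2^i>\lambda^{1/4}$.
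\item It repeats the following $r'=\ceil{48/\eps}$ times. Assign each point of $Y'$ independently and uniformly to one of $\ceil{\sqrt\lambda}$ classes, and form a test $(y,T)$ for each class $T$.
\end{enumerate}
Fix an admissible $(A,B)$. If $|A|>\lambda^{1/4}$, the tests of the first kind include scale $\ceil{\log|A|}$, so they fail with probability at most $(n+1)^{-6}$. If $|A|\le\lambda^{1/4}$, fix $a\in A$. In one repetition, the class of $a$ meets $B$ with probability at most $|B|/\sqrt\lambda\le n^{-\eps/4}$. So the tests of the second kind fail with probability at most $n^{-12}\le(n+1)^{-6}$. By Lemma~\ref{lem:union}, the family is separating with probability more than $1/2$.

Now replace each test $(y,T)$ by at most $1+2|T|/s$ tests, by cutting $T$ into pieces of size at most $s-1$. All queries then have size at most $s$. A separating family stays separating, since if $T$ separates $(A,B)$ then so does one of its pieces.

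Fix $y$. The sets $Y'$ on which it draws tests are disjoint, and there are $O(\log n)$ of them. Its tests of the second kind therefore yield $O(r'(\sqrt\lambda\log n+\lambda))$ pieces. It has $O(\log^3n)$ tests of the first kind, each of expected size at most $n\lambda^{-1/4}$, and these yield $O(\lambda^{3/4}\log^3 n)$ pieces in expectation. Both bounds are $O_\eps(\lambda)$, because $\lambda\ge n^\eps$.

By Markov's inequality, the total number of tests is $O_\eps(n\lambda)$ with probability at least $1/2$. So some outcome is both separating and of this size, and Lemma~\ref{lem:decode} applies.
\end{proof}

\subsection{Lower Bounds for $k\ge3$}

\begin{theorem}\label{thm:lb}
Let $\cQ$ be a family of $q$ subset queries whose answers determine every $3$-clustering of $n$ points.
\begin{enumerate}
\item[(a)] If all queries have size at most $s$, then $q\ge n(n-1)/s$.
\item[(b)] For queries of any size, $q\ge n\ln\dfrac{n}{2\log n+2}=(1-o(1))\,n\ln n$.
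\end{enumerate}
\end{theorem}

A non-adaptive algorithm chooses its queries independently of the input. If it is always correct, every family that it chooses with positive probability must determine all $3$-clusterings. So the theorem also applies to every run of a randomized non-adaptive algorithm that never errs.

\begin{claim}\label{clm:hide}
Let $x\in U$. There is no nonzero $v\in\mathbb R^{U\setminus\{x\}}$ such that, for every $S\in\cQ$ containing $x$, the restriction of $v$ to $S\setminus\{x\}$ either vanishes or has both a positive and a negative entry.
\end{claim}

\begin{proof}
Suppose $v$ is such a vector. Let $A$, $B$ and $C$ be the sets on which it is zero, positive and negative. Consider the clusterings
\[
(A,\ B\cup\{x\},\ C)\qquad\text{and}\qquad(A,\ B,\ C\cup\{x\}),
\]
with empty sets omitted. They differ, since $B\cup C\neq\emptyset$. A query that avoids $x$ has the same answer on both. A query that contains $x$ meets both or neither of $B$ and $C$. On either clustering it then meets two or one, respectively, of the last two sets. So $\cQ$ does not distinguish the two clusterings, a contradiction.
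\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $x$, and let $S_1,S_2,\dots$ be the queries containing $x$, in nondecreasing order of size. To $S_j$ associate the equation
\[
\sum_{y\in S_j\setminus\{x\}}v_y=0 .
\]
A solution of this equation either vanishes on $S_j\setminus\{x\}$ or takes both signs there. By Claim~\ref{clm:hide}, these equations in $n-1$ unknowns have no common nonzero solution. So $x$ lies in at least $n-1$ queries. Summing over $x$ gives $\sum_{S\in\cQ}|S|\ge n(n-1)$, which proves (a).

For (b) we may assume $q\le n^2$. Let $t=\floor{\log q}+1$, so that $2^t>q$ and $t\le2\log n+1$. We show that
\begin{equation}\label{eq:sizes}
|S_i|\le i+t\qquad\text{for }1\le i\le n-1 .
\end{equation}
Suppose instead that $|S_i|\ge i+t+1$. The equations of $S_1,\dots,S_{i-1}$ have rank at most $i-1$. So there is a set $F\subseteq U\setminus\{x\}$ of free variables, omitting at most $i-1$ points of $U\setminus\{x\}$, such that every assignment to $F$ extends to a solution of these equations.

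Give the variables in $F$ independent uniform values in $\{-1,1\}$, and extend to a solution $v$. For $j\ge i$ we have $|S_j\cap F|\ge|S_j|-1-(i-1)\ge t+1$. So $v$ is constant on $S_j\cap F$ with probability at most $2^{-t}$. Since $q2^{-t}<1$, some choice of $v$ takes both signs on $S_j\setminus\{x\}$ for all $j\ge i$. This $v$ is nonzero and satisfies the equations for $j<i$, which contradicts Claim~\ref{clm:hide}. This proves \eqref{eq:sizes}.

Finally, let each nonempty query distribute a unit of weight equally among its points. By \eqref{eq:sizes},
\[
q\ \ge\ \sum_{x\in U}\ \sum_{S\in\cQ:\,x\in S}\frac1{|S|}\ \ge\ n\sum_{i=1}^{n-1}\frac1{i+t}\ \ge\ n\ln\frac{n}{t+1}. \qedhere
\]
\end{proof}

\section{Deterministic Algorithms with Two and Three Rounds}\label{sec:det}

Both algorithms in this section use the blocks of Section~\ref{sec:two} and finish with Algorithm~\ref{alg:link}.

\subsection{A $2$-Round $O(n\log\log k)$ Algorithm}

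\begin{theorem}\label{thm:det2}
For $k\ge3$, there is a polynomial-time deterministic $2$-round algorithm that recovers any $k$-clustering with $O(n\log\log k)$ subset queries.
\end{theorem}

\begin{proof}
In the first round, find a basis of every block by prefix queries. This takes $n$ queries per level. Since $a_j\ge(21/20)^{j-1}$ and $a_{J-1}<\log k$, there are $J+1=O(\log\log k)$ levels. Every set $D_Y$ is empty, so by Lemma~\ref{lem:link} the second round takes $O(n)$ queries.
\end{proof}

\subsection{A $3$-Round $O(n)$ Algorithm}

\begin{theorem}\label{thm:det3}
There is a deterministic $3$-round algorithm that recovers any clustering of $n$ points with $O(n)$ subset queries.
\end{theorem}

The additional round is spent on choosing the functions $h$ for Algorithm~\ref{alg:near}.

\begin{lemma}\label{lem:choose}
Let $|Y|\le m$. There is a deterministic non-adaptive procedure that makes $O(m/\log 2m)$ queries and outputs $h\colon Y\to\{0,\dots,L-1\}$ with $L=O(\sqrt m)$ and $\tau(h)\le m^{4/5}\ceil{\log m}$.
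\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:det3}:} Take $k=n$. In the first round, find a basis of $U$ by prefix queries, and apply Lemma~\ref{lem:choose} with $m=m_Y$ to every block $Y$ of level less than $J$. In the second round, run Algorithm~\ref{alg:near} on each such block with the function just chosen. By \eqref{eq:sum}, these two rounds make $O(n)$ queries. By Lemma~\ref{lem:near}, they yield near-bases with
\[
|D_Y|=O\big(m_Y^{9/10}\log 2m_Y\big).
\]
In the third round, run Algorithm~\ref{alg:link}, taking for $\mathcal A$ the algorithm of Theorem~\ref{thm:na}. The output is correct by Lemma~\ref{lem:link}.

\paragraph{Query complexity:} Since $D_Y^+\subseteq Y$, we have $\varphi(|D_Y^+|)=O(|D_Y^+|\log^3 2m_Y)$. Each set $D_Z$ enters only $D_Z^+$ and the set $D_Y^+$ of its parent $Y$, and $\log 2m_Y=O(\log 2m_Z)$. So by Lemma~\ref{lem:link} the number of queries in the third round is
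\[
O\Big(n+\sum_{Y}m_Y^{1/20}\log^3(2m_Y)\,|D_Y|\Big)=O\Big(n+\sum_Y m_Y^{19/20}\log^4(2m_Y)\Big),
\]
where the sums are over blocks of level less than $J$. This is $O(n)$ by \eqref{eq:sum}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:choose}]
Choose a prime $p$ with $\ceil{\sqrt m}\le p\le2\ceil{\sqrt m}$, and identify $Y$ with a subset of $\{0,\dots,p-1\}^2$. Let $g=\ceil{m^{2/5}}\le p$. For $c\in\{0,\dots,g-1\}$ define
\[
h_c(u,v)=(u+cv)\bmod p .
\]
Two distinct points have the same value under $h_c$ for at most one $c$. A cluster with $z$ points in $Y$ is therefore tied under at most $\min(g,z^2)\le z\sqrt g$ of these functions. Summing over clusters gives $\sum_c\tau(h_c)\le m\sqrt g$. Hence some $c$ has $\tau(h_c)\le m/\sqrt g\le m^{4/5}$.

It remains to find a nearly best $c$. Let $X_{c,i}$ be the $i$-th bucket of $h_c$ and let $P_{c,i}$ be the union of the earlier buckets. By the definition of a tie, $\tau(h_c)=\sum_i\rho(X_{c,i}\mid P_{c,i})$. Apply Lemma~\ref{lem:prim}(a) to all nonempty buckets of all $g$ functions, and let $\beta_c=\sum_i\beta(X_{c,i}\mid P_{c,i})$. This takes $O(gp\log 2m)=O(m^{9/10}\log 2m)$ queries, which is $O(m/\log 2m)$, and
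\[
\tau(h_c)\le\beta_c\le\ceil{\log m}\,\tau(h_c).
\]
Output the function $h_c$ with the smallest $\beta_c$.
\end{proof}

\appendix

\section{Useful Lemmas}\label{sec:app}

We use the classical solution of the coin-weighing problem.

\begin{fact}[\cite{Lin65,CM66}; see also \cite{Bsh09}]\label{fact:coin}
For every $u\ge1$ there is a family of $O(u/\log 2u)$ subsets $S\subseteq\{1,\dots,u\}$ such that the sums $\sum_{i\in S}z_i$ determine every vector $z\in\{0,1\}^u$. The family can be constructed, and $z$ recovered from the sums, in time polynomial in $u$.
\end{fact}

Part (a) of Lemma~\ref{lem:prim} adapts the binary splitting that \cite{BLMS24} use to certify a unique representative. Part (c) is an explicit form of the matching reconstruction of \cite{GK00}.

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
Write $f(S)=\cnt(P\cup S)-\cnt(P)$. This is the number of clusters that meet $S$ and miss $P$.

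(a) Label the points of $X$ with distinct strings of $\ceil{\log|X|}$ bits. For each position $t$, split $X$ into $X_t^0$ and $X_t^1$ according to bit $t$. Then $f(X_t^0)+f(X_t^1)-f(X)$ is the number of clusters that miss $P$ and meet both parts. Let $\beta(X\mid P)$ be the sum of these numbers over $t$. A cluster that misses $P$ and has at least two points in $X$ contributes between $1$ and $\ceil{\log|X|}$. Every other cluster contributes $0$.

(b) If $\rho(X\mid P)=0$, then $f(S)=|S\setminus\cl(P)|$ for all $S\subseteq X$. Query $P$, and query $P\cup S$ for each set $S$ of Fact~\ref{fact:coin} with $u=|X|$. The answers determine the indicator vector of $X\setminus\cl(P)$.

(c) Number the points of $R$ from $1$ to $|R|$. For each of the $\ceil{\log(|R|+1)}$ bit positions $t$, let $R_t$ consist of the points whose number has a $1$ in position $t$. Since $I$ is independent, $\rho(I\mid R_t)=0$, and part (b) finds $I\cap\cl(R_t)$. Since $R$ is independent, each $x\in I$ shares its cluster with at most one point of $R$. The bits $\mathbf 1(x\in\cl(R_t))$ spell the number of that point, and they are all $0$ if there is none.
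\end{proof}

\end{document}
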